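\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcounter{statement}
\newtheorem{definition}[statement]{Definition}
\newtheorem{lemma}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{theorem}[statement]{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Mcg}{\operatorname{Mcg}}
\newcommand{\IA}{\operatorname{IA}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ab}{\textnormal{ab}}
\newcommand{\step}[2]{\par\smallskip\textbf{Step #1:} \textit{#2}\par\smallskip}

\title[Short proofs of CSP]{Short proofs of the congruence subgroup property for nilpotent groups and subsurface subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Klukowski's article on the Congruence Subgroup Property. The first, which goes back to Ben-Ezra and Lubotzky, reduces the property for outer automorphisms of a nilpotent group to the action on the abelianisation. The second says that the property survives the gluing of surfaces along their boundaries.
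\end{abstract}

\maketitle

\section{Introduction}

A group of automorphisms of a finitely generated group $G$ acts on every finite characteristic quotient of $G$. The kernels of these actions have finite index, and the \emph{Congruence Subgroup Property (CSP)} asserts that every finite-index subgroup contains one of them. It holds for $\SL_n\Z$ acting on $\Z^n$ when $n\geqslant3$ \cite{Men,BLS}. It fails when $n=2$, although $\SL_2\Z$ does have the property as a subgroup of $\Out(F_2)$ \cite{Asa}.

For the Mapping Class Group $\Mcg(\Sigma)$ of a hyperbolic surface of finite type, acting on $\pi_1\Sigma$, CSP is known in genus at most 2 \cite{DDH,Asa,Bog09,Bog20} and is conjectured in general. Klukowski \cite{Klu} studies this conjecture one subgroup at a time, by means of the following relative notion. For brevity, we call a characteristic subgroup of finite index a \emph{level}.

\begin{definition}
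Let $G$ be finitely generated and let $\lambda\colon\Lambda\to\Out(G)$ be a homomorphism. For a level $M$ of $G$, write $\Lambda[M]$ for the kernel of $\Lambda\to\Out(G/M)$. A subgroup of $\Lambda$ is a \emph{congruence subgroup} if it contains some $\Lambda[M]$. The map $\lambda$ has \emph{CSP} if all finite-index subgroups of $\Lambda$ that contain $\ker\lambda$ are congruence subgroups.
\end{definition}

Every finite-index subgroup of $G$ contains a level, and a finite intersection of levels is a level. We use both facts without comment.

The two main results of \cite{Klu} are Theorems \ref{thm:nilpotent} and \ref{thm:subsurface} below. The purpose of this article is to prove both, in full generality, by shorter arguments. The two proofs share only a formal lemma.

\subsection{Nilpotent groups}

\begin{theorem}[{\cite[Theorem 4]{Klu}}]\label{thm:nilpotent}
Let $\Lambda\leq\Out(G)$, where $G$ is finitely generated and nilpotent. If $\Lambda\to\Out(G_\ab)$ has CSP, then so does $\Lambda\to\Out(G)$.
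\end{theorem}

Ben-Ezra and Lubotzky \cite{BEL} proved a version of this theorem using Malcev completions and unipotent arithmetic groups. Klukowski's proof is elementary. It works down the Andreadakis--Johnson filtration with Johnson homomorphisms, and needs a separate induction to control the centres of finite quotients.

We replace all of this by one maximality argument, Proposition \ref{prop:closed}. Inner automorphisms cause no extra work, because they are absorbed into the subgroup being separated. The device of dividing by powers of a central subgroup comes from Blackburn's proof that finitely generated nilpotent groups are conjugacy separable \cite{Bla}. The proposition is also a close relative of Stebe's theorem that products of two subgroups of such a group are separable \cite{Ste}. Neither theorem is used.

\subsection{Subsurface subgroups}

All surfaces are oriented and of finite type. Mapping classes preserve orientation, fix the boundary pointwise, and may permute punctures.

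\begin{theorem}[{\cite[Theorem 8]{Klu}}]\label{thm:subsurface}
Let $\Sigma$ be a connected surface without boundary, possibly punctured. Cut it into connected pieces $\Sigma_i$ along finitely many disjoint simple closed curves, none of which bounds an unpunctured disc. Let $\Lambda_i\leq\Mcg(\Sigma_i)$, and let $\Lambda\leq\Mcg(\Sigma)$ be the product of their images. If every $\Lambda_i\to\Out(\pi_1\Sigma_i)$ has CSP, then so does $\Lambda\to\Out(\pi_1\Sigma)$.
\end{theorem}

The condition on discs is implicit in \cite{Klu}, and the theorem is false without it (see Section \ref{sec:examples}).

Two things have to be seen in finite quotients of $\pi_1\Sigma$: the action on each piece, and the twisting about the curves. For the first, Klukowski builds retractions of cyclic covers onto the pieces. For the second, he applies Theorem \ref{thm:nilpotent}. The theorem can also be approached through Boggi's description of stabilisers in the procongruence completion \cite[Theorem 4.5]{Bog14}, \cite[Theorem 3.1]{Bog20}. The proof in \cite{Bog20} is brief, but rests on two results of Boggi and Zalesskii \cite{BZ} about profinite surface groups. One says that the completion of a subsurface group embeds as a self-normalising subgroup, and the other computes normalisers of procyclic subgroups.

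Our proof has one geometric step, Proposition \ref{prop:restriction}, which is a finite-quotient form of the first of those results. We prove it directly from residual finiteness. Its two ingredients are known ideas: gluing covers after prescribing their degrees on the boundary, as in Hempel \cite{Hem87}, and singling out a component of positive genus by a cover that is trivial elsewhere, as in Mochizuki \cite[Proposition 1.2]{Moc}. The main saving is that the same proposition also handles the twists. It isolates each of them in a torus or a four-holed sphere, where an abelian or dihedral quotient detects it. Thus we need no retractions, no subgroup separability theorem, no profinite groups, and no appeal to Theorem \ref{thm:nilpotent}.

\subsection{Outline}

Section \ref{sec:composition} contains the formal lemma. Theorem \ref{thm:nilpotent} is proved in Section \ref{sec:nilpotent} and Theorem \ref{thm:subsurface} in Section \ref{sec:subsurface}. Section \ref{sec:examples} gives two examples that illustrate the latter.

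\section{A composition lemma}\label{sec:composition}

As in \cite{Klu}, we treat a normal subgroup and the quotient by it separately. The lemma that permits this comes from \cite[Proposition 3.2]{McR} and \cite[Lemma 14]{Klu}. We include its proof.

\begin{lemma}\label{lmm:composition}
Let $G$ be finitely generated, let $\Lambda\to\Out(G)$ be a homomorphism, and let $\Delta\triangleleft\Lambda$. Assume that
\begin{enumerate}
\item\label{it:below} all finite-index subgroups of $\Delta$ are congruence subgroups of $\Delta$;
\item\label{it:above} all finite-index subgroups of $\Lambda$ that contain $\Delta$ are congruence subgroups of $\Lambda$.
\end{enumerate}
Then all finite-index subgroups of $\Lambda$ are congruence subgroups.
\end{lemma}

\begin{proof}
Let $\Gamma\leq\Lambda$ have finite index. By (\ref{it:below}) there is a level $M$ with $\Delta[M]\leq\Gamma$. By (\ref{it:above}) there is a level $M'$ with $\Lambda[M']\leq\Delta\cdot\Gamma[M]$. Any $\varphi\in\Lambda[M\cap M']$ can therefore be written as $\delta\gamma$ with $\delta\in\Delta$ and $\gamma\in\Gamma[M]$. Then $\delta=\varphi\gamma^{-1}$ lies in $\Delta[M]\leq\Gamma$, so $\varphi\in\Gamma$.
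\end{proof}

\section{CSP for nilpotent groups}\label{sec:nilpotent}

Let $\IA(G)$ denote the kernel of $\Aut(G)\to\Aut(G_\ab)$. It is normal in $\Aut(G)$ and contains the inner automorphisms. We use two textbook facts about a finitely generated nilpotent group $G$. First, all its subgroups are finitely generated, so every nonempty family of subgroups has a maximal member. Second, $\IA(G)$ acts trivially on each lower central quotient $\gamma_iG/\gamma_{i+1}G$. Indeed, that quotient is generated by $i$-fold commutators, whose classes depend only on the images of their entries in $G_\ab$.

\subsection{Fixed elements}

\begin{lemma}\label{lmm:fixed}
Let $G$ be an infinite, finitely generated nilpotent group. The subgroup $A\leq G$ of elements fixed by $\IA(G)$ is central, characteristic and infinite.
\end{lemma}

\begin{proof}
It is central because $\IA(G)$ contains the inner automorphisms, and characteristic because $\IA(G)\triangleleft\Aut(G)$.

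Let $\gamma_iG$ be the last infinite term of the lower central series, and put $E=\gamma_{i+1}G$. The finitely generated abelian group $\gamma_iG/E$ is infinite, so some $u\in\gamma_iG$ has infinite order. As $E$ is finite and normal, we may replace $u$ by a power that centralises $E$. Each element of $\IA(G)$ sends $u$ to $uz$ for some $z\in E$, and hence fixes $u^{|E|}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nilpotent}}

Two automorphisms \emph{agree modulo} a characteristic subgroup $M$ if they induce the same automorphism of $G/M$.

\begin{proposition}\label{prop:closed}
Let $G$ be finitely generated and nilpotent, let $P\leq\IA(G)$, and let $\Phi\in\Aut(G)\setminus P$. There is a level $M$ such that no element of $P$ agrees with $\Phi$ modulo $M$.
\end{proposition}

\begin{proof}
Consider the characteristic subgroups, of any index, modulo which no element of $P$ agrees with $\Phi$. The trivial subgroup is one of them. Let $M$ be a maximal one, and replace $G$, $P$, $\Phi$ by $G/M$ and the induced automorphisms. Now $\Phi\notin P$, but modulo any nontrivial characteristic subgroup $\Phi$ agrees with an element of $P$. We must show that $G$ is finite.

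Suppose it is not. Take $A$ from Lemma \ref{lmm:fixed} and write it additively. For every $m\geqslant1$ the characteristic subgroup $mA$ is nontrivial, so $\Phi$ agrees modulo $mA$ with some $\Psi_m\in P$. After composing $\Phi$ and all the $\Psi_m$ with $\Psi_1^{-1}$, we may assume that they act trivially on $G/A$.

Fix generators $x_1,\dots,x_k$ of $G$. An automorphism $\Theta$ acting trivially on $G/A$ is determined by the tuple
\[
\delta(\Theta)=\big(x_1^{-1}\Theta(x_1),\dots,x_k^{-1}\Theta(x_k)\big)\in A^{\oplus k}.
\]
Let $P_0\leq P$ consist of the elements acting trivially on $G/A$. Since $P$ fixes $A$ pointwise, $\delta$ restricts to a homomorphism on $P_0$. For every $m$ we have $\delta(\Phi)-\delta(\Psi_m)\in mA^{\oplus k}$. So the class of $\delta(\Phi)$ in the finitely generated abelian group $A^{\oplus k}/\delta(P_0)$ is divisible by every $m$, and must vanish. Hence $\Phi\in P_0$, a contradiction.
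\end{proof}

\begin{theorem*}[Theorem \ref{thm:nilpotent}, restated]
Let $\Lambda\leq\Out(G)$, where $G$ is finitely generated and nilpotent. If $\Lambda\to\Out(G_\ab)$ has CSP, then so does $\Lambda\to\Out(G)$.
\end{theorem*}

\begin{proof}
We apply Lemma \ref{lmm:composition} to $\Delta=\ker(\Lambda\to\Out(G_\ab))$. Condition (\ref{it:above}) follows from the hypothesis, because levels of $G_\ab$ pull back to levels of $G$.

For condition (\ref{it:below}), let $\Gamma\leq\Delta$ have finite index. Let $P\leq D\leq\IA(G)$ be the preimages of $\Gamma$ and $\Delta$ in $\Aut(G)$, and let $P\Phi_1,\dots,P\Phi_s$ be the cosets of $P$ in $D$ other than $P$ itself. By Proposition \ref{prop:closed} there is a level $M$ modulo which no $\Phi_j$ agrees with an element of $P$. Then no element of $D\setminus P$ agrees with an element of $P$ modulo $M$. Since $P$ contains all inner automorphisms, this gives $\Delta[M]\leq\Gamma$.
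\end{proof}

\section{CSP for subsurface subgroups}\label{sec:subsurface}

Let $\Sigma$ be connected and without boundary, and put $\pi=\pi_1\Sigma$. By a \emph{subsurface} we mean a connected closed subset $\Sigma'\subseteq\Sigma$ bounded by finitely many (possibly zero) disjoint simple closed curves, none of which bounds an unpunctured disc in $\Sigma$. Its fundamental group injects into $\pi$. Its \emph{holes} are its boundary components and its punctures. Levels and outer automorphisms do not depend on the basepoint, so we put the basepoint wherever is convenient.

Besides elementary surface topology, we use two classical facts.
\begin{itemize}
\item Surface groups are residually finite \cite{Hem72}.
\item For a subsurface $\Sigma'$, the kernel of $\Mcg(\Sigma')\to\Out(\pi_1\Sigma')$ is generated by boundary twists whenever $\partial\Sigma'\neq\emptyset$. See \cite[Proposition 3.19 and Theorem 8.8]{FM}; for an annulus or a once-punctured disc, these twists generate all of $\Mcg(\Sigma')$.
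\end{itemize}

\subsection{Restriction to a subsurface}

\begin{lemma}\label{lmm:order}
Given $b\in\pi\setminus\{1\}$ and $e\geqslant1$, there is a level $N$ of $\pi$ such that the order of $b$ in $\pi/N$ is divisible by $e$.
\end{lemma}

\begin{proof}
Choose a level $N'$ not containing $b$, and put $L=\langle b\rangle N'$. Then $b$ survives in the cyclic quotient $L/N'$, hence in $L_\ab$. This group is free abelian, being the first homology of an oriented surface of finite type. So there is a homomorphism $\theta\colon L\to\Z$ with $\theta(b)=c>0$. Any level of $\pi$ contained in $\theta^{-1}(ce\Z)$ will do.
\end{proof}

\begin{proposition}\label{prop:restriction}
Let $\Sigma'\subseteq\Sigma$ be a subsurface with positive genus or with at least three holes, and let $H=\pi_1\Sigma'\leq\pi$. For every level $K$ of $H$ there is a level $M$ of $\pi$ with the following property. If $\Phi\in\Aut(\pi)$ satisfies $\Phi(H)=H$ and is inner on $\pi/M$, then it is inner on $H/K$.
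\end{proposition}

\begin{proof}
Let $\Sigma'$ have genus $g$ and $n$ holes, and let $b_1,\dots,b_n\in H$ be loops around the holes. They are nontrivial. Put $R=H/K$ and $e=3|R|$. By Lemma \ref{lmm:order} there is a level $N_0$ of $\pi$ modulo which every $b_j$ has order divisible by $e$.

\step{1}{A level $N\leq N_0$ of $\pi$ with $H\cap N\leq K$.}

In the cover of $\Sigma$ corresponding to $N_0$, let $Y_0$ be the component of the preimage of $\Sigma'$ that contains the basepoint. Thus $\pi_1Y_0=H\cap N_0$. The homomorphism $H\cap N_0\to R$ is the monodromy of a principal $R$-bundle over $Y_0$. Each boundary loop of $Y_0$ is an $e$-th power in $H$, so this bundle is trivial over $\partial Y_0$. Glue it to the trivial bundle over the rest of the cover. The monodromy $\rho\colon N_0\to R$ of the result extends $H\cap N_0\to R$, so we can take for $N$ any level of $\pi$ contained in $\ker\rho$.

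\step{2}{Construction of $M$.}

Let $\widetilde\Sigma$ be the cover corresponding to $N$. Let $Y\subseteq\widetilde\Sigma$ be the component of the preimage of $\Sigma'$ that contains the basepoint, and let $d$ be the degree of $Y\to\Sigma'$. Every hole of $Y$ covers a hole of $\Sigma'$ with degree at least $e\geqslant3$, so $Y$ has at most $dn/3$ holes. Comparing Euler characteristics gives
\[
2-2\operatorname{genus}(Y)\;\leqslant\; d(2-2g-n)+\frac{dn}{3}\;=\;2d\Big(1-g-\frac n3\Big)\;\leqslant\;0 .
\]
Hence the interior of $Y$ contains two simple closed curves that cross exactly once. Let $\theta\colon N=\pi_1\widetilde\Sigma\to\Z/2\Z$ be the intersection number with one of them. It is nonzero on $\pi_1Y=H\cap N$, and it vanishes on loops freely homotopic into $\widetilde\Sigma\setminus Y$. Let $M$ be a level of $\pi$ contained in $\ker\theta$.

\step{3}{The conjugating element lies in $HN$.}

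Suppose that $\Phi(H)=H$ and that $\Phi$ agrees modulo $M$ with conjugation by $w\in\pi$. Since $\Phi$ maps $H\cap N$ onto itself, there is $x\in H\cap N$ with $\theta(\Phi(x))\neq0$. Then $\theta(wxw^{-1})\neq0$ as well. But $wxw^{-1}$ is freely homotopic in $\widetilde\Sigma$ to a loop in the deck translate $wY$, which is disjoint from $Y$ unless $w\in HN$. Therefore $w\in hN$ for some $h\in H$.

For every $y\in H$, the elements $\Phi(y)$ and $hyh^{-1}$ now lie in $H$ and are congruent modulo $N$. By Step 1 they are congruent modulo $K$.
\end{proof}

\subsection{Twists}

Write $T_\beta$ for the Dehn twist about $\beta$.

\begin{lemma}\label{lmm:twists}
Let $\mathcal T\leq\Mcg(\Sigma)$ be generated by the twists about finitely many disjoint simple closed curves, and let $\Delta\leq\mathcal T$. Then every finite-index subgroup of $\Delta$ is a congruence subgroup of $\Delta$.
\end{lemma}

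\begin{proof}
Let $\Gamma\leq\Delta$ have finite index, and choose $m\geqslant1$ that annihilates the torsion of the finitely generated abelian group $\mathcal T/\Gamma$. The $m$-th powers in $\mathcal T/\Gamma$ form a torsion-free subgroup, which meets the finite group $\Delta/\Gamma$ trivially. So it suffices to find a level $M$ such that $\mathcal T[M]$ consists of $m$-th powers of elements of $\mathcal T$.

We may assume that the curves are pairwise non-isotopic and that none bounds a disc with at most one puncture. Fix one of them, $\beta$. It is enough to find a level such that, whenever a product $\varphi$ of powers of the twists is inner modulo that level, the exponent $a$ of $T_\beta$ in $\varphi$ is divisible by $m$. We can then intersect these levels over all $\beta$.

Enlarge the curves to a maximal system of the same kind, which is a pants decomposition unless $\Sigma$ is the closed torus. Remove open annular neighbourhoods of all its curves except $\beta$, and let $\Sigma'$ be the component containing $\beta$. It is a torus with at most one hole or a sphere with four holes. The other twists are supported in the removed annuli, so $\varphi$ preserves $\Sigma'$ and restricts to $T_\beta^a$ on it. By Proposition \ref{prop:restriction}, we only need a level $K$ of $H=\pi_1\Sigma'$ such that $T_\beta^a$ is inner on $H/K$ only if $m\mid a$.

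If $\Sigma'$ is a torus, take $H/K=H_1(\Sigma';\Z/m\Z)$. On this group $T_\beta$ acts as a transvection of order $m$.

If $\Sigma'$ is a sphere, then $H$ is free on loops $x,y,z$ around three of the holes, chosen so that $\beta$ represents $xy$. The twist fixes $x$ and $y$ and conjugates $z$ by $(xy)^{\pm1}$. Define a map to a dihedral group by
\[
r\colon H\to\langle s,t\mid s^2,\ t^2,\ (st)^{2m}\rangle,\qquad r(x)=s,\quad r(y)=r(z)=t,
\]
and let $K$ be a level contained in $\ker r$. If $T_\beta^a$ is inner on $H/K$, then it preserves $\ker r$, which contains $zy^{-1}$. Hence
\[
1=r\big(T_\beta^a(zy^{-1})\big)=(st)^{\pm a}\,t\,(st)^{\mp a}\,t^{-1}=(st)^{\pm2a},
\]
and so $m\mid a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:subsurface}}

We realise the pieces $\Sigma_i$ as the subsurfaces left after removing disjoint open annular neighbourhoods of the curves. Extension by the identity gives homomorphisms $\iota_i\colon\Mcg(\Sigma_i)\to\Mcg(\Sigma)$ whose images commute.

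\begin{theorem*}[Theorem \ref{thm:subsurface}, restated]
If every $\Lambda_i\to\Out(\pi_1\Sigma_i)$ has CSP, then the action of $\Lambda=\prod_i\iota_i(\Lambda_i)$ on $\pi$ has CSP.
\end{theorem*}

\begin{proof}
If there are no curves, there is nothing to prove. Otherwise let $\mathcal T$ be generated by the twists about the curves, and put $\Delta=\Lambda\cap\mathcal T$. This subgroup is central in $\Lambda$, and by Lemma \ref{lmm:twists} it satisfies condition (\ref{it:below}) of Lemma \ref{lmm:composition}.

For condition (\ref{it:above}), let $\Gamma\leq\Lambda$ have finite index and contain $\Delta$. Put $\Gamma_i=\Lambda_i\cap\iota_i^{-1}(\Gamma)$. The kernel of $\Lambda_i\to\Out(\pi_1\Sigma_i)$ consists of products of boundary twists, which $\iota_i$ sends into $\Delta$. So $\Gamma_i$ is a finite-index subgroup of $\Lambda_i$ containing that kernel. By hypothesis it contains $\Lambda_i[K_i]$ for some level $K_i$ of $\pi_1\Sigma_i$.

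If $\Sigma_i$ is an annulus or a once-punctured disc, the kernel is all of $\Lambda_i$, so $\Gamma_i=\Lambda_i$. Every other piece has positive genus or at least three holes. Apply Proposition \ref{prop:restriction} to each such piece with its level $K_i$, and let $M$ be the intersection of the resulting levels of $\pi$.

Take $\varphi\in\Lambda[M]$ and write $\varphi=\prod_i\iota_i(\varphi_i)$ with $\varphi_i\in\Lambda_i$. With the basepoint on $\partial\Sigma_i$, the class $\varphi$ is represented by an automorphism of $\pi$ that preserves $\pi_1\Sigma_i$ and acts on it as $\varphi_i$. The choice of $M$ gives $\varphi_i\in\Gamma_i$ for every $i$, and so $\varphi\in\Gamma$.
\end{proof}

\section{Examples: bounding pairs and discs}\label{sec:examples}

The first example shows why Lemma \ref{lmm:twists} uses a non-abelian quotient even for non-separating curves. Let $\beta_1,\beta_2$ cut a closed surface of genus 3 into two tori with two holes each. The curves are homologous, so $T_{\beta_1}T_{\beta_2}^{-1}$ acts trivially on homology. The argument in \cite[Section 5.1]{Klu} takes the group generated by the non-separating twists to act faithfully on homology, and so does not cover this configuration as written. In our proof, any curve crossing $\beta_1$ once must meet $\beta_2$. The subsurface isolating $\beta_1$ is therefore a four-holed sphere, and the dihedral quotient detects the twist.

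The second example shows that the curves in Theorem \ref{thm:subsurface} must not bound unpunctured discs. Cut the closed torus into a disc and a one-holed torus $\Sigma_1$, and take $\Lambda_1=\Mcg(\Sigma_1)$. Its action on $\pi_1\Sigma_1=F_2$ has CSP by Asada's theorem \cite{Asa}. Its image in the Mapping Class Group of the closed torus is $\SL_2\Z$, whose action on $\Z^2$ does not have CSP.

\end{document}
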